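\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Wdot}{\dot{\mathrm{W}}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\newcommand{\les}{\lesssim}

\title{A short proof of explicit $\L^p$-estimates for elliptic systems}
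\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ohnlein and Egert found a range of exponents, explicit in terms of ellipticity, in which the heat semigroup of a uniformly strongly elliptic system on $\R^d$ is $\L^p$-bounded. They also showed that their threshold for reaching $p_+(L)=\infty$ is sharp. We give a short, self-contained proof of this theorem by applying one weighted inequality for the projection onto gradient fields to each term of a Neumann series. No H\"older regularity of solutions, heat kernel bounds or analytic families of operators are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $d \geq 3$ and $N \geq 1$, and let
\[
  Lu = -\Div(A \nabla u) \qquad (u \colon \R^d \to \C^N)
\]
be a uniformly strongly elliptic system whose complex coefficients are merely bounded and measurable. The setting is recalled in Section~\ref{sec:systems}. The semigroup $(\e^{-tL})_{t>0}$ is contractive in $\L^2$, and its behavior in other Lebesgue spaces is recorded by
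\[
  \cJ(L) \coloneqq \Big\{ p \in (1,\infty) : \sup_{t>0} \|\e^{-tL}\|_{\L^p \to \L^p} < \infty \Big\}
  \quad \& \quad p_+(L) \coloneqq \sup \cJ(L).
\]
The exponent $p_+(L)$ governs much of the harmonic analysis of $L$, and it always exceeds $2^* = 2d/(d-2)$, see \cite{Auscher}. For $N=1$, explicit lower bounds can be obtained from $p$-ellipticity \cite{Egert}. For systems, B\"ohnlein and Egert \cite{BE} gave a bound in terms of the two quantities
\[
  \d(A) \coloneqq \min_{t \geq 0} \|\1 - tA\|_\infty
  \quad \& \quad
  \delta(d) \coloneqq \Big( 1 + \frac{(d-2)^2}{d-1} \Big)^{-\frac12},
\]
where $\1$ is the identity on $(\C^N)^d$ and $\|\cdot\|_\infty$ is the essential supremum of the operator norm. The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Thm.~1.1]{BE}}] \label{thm:main}
Let $L$ be as above.
\begin{enumerate}[(i)]
\item In the case $\d(A) \geq \delta(d)$ we have, with the convention $2^*/0 = \infty$,
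\[
  p_+(L) \geq \frac{2^*}{1 - \frac{\ln \d(A)}{\ln \delta(d)}}.
\]
\item In the case $\d(A) < \delta(d)$ we have $p_+(L) = \infty$.
\item For every $\varepsilon > 0$ there is a system $L_\varepsilon$ whose coefficients satisfy $\d(A_\varepsilon) \leq \delta(d) + \varepsilon$ and for which $p_+(L_\varepsilon) < \infty$.
\end{enumerate}
\end{theorem}

The argument in \cite{BE} starts from local weighted estimates quoted from Koshelev's monograph \cite{Koshelev}. After a smoothing of the coefficients, they yield H\"older estimates for solutions, and a theorem of Auscher and Tchamitchian \cite{AT} converts these into Gaussian kernel bounds. This gives (ii). Part (i) is then deduced from the holomorphic dependence of the semigroup on the coefficients and Stein interpolation.

We prove (i) and (ii) at once and without these tools. Normalize $A = \1 - B$ with $\|B\|_\infty = \d(A)$ and let $P$ be the orthogonal projection onto gradient fields. The solution of $Lu = -\Div F$ is given by the Neumann series
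\[
  u = \sum_{k \geq 0} T_k F, \qquad \nabla T_k F = (PB)^k P F.
\]
In $\L^{2^*}$ the $k$-th term is $O(\d(A)^k)$. In Section~\ref{sec:koshelev} we show by a direct computation that $P$ has norm at most $1/\delta(d)$ in $\L^2$ with the weight $|x|^{2-d}$. It follows that the $k$-th term is $O((\d(A)/\delta(d))^k)$ in Lebesgue spaces with arbitrarily large exponent. By the Riesz--Thorin theorem, the series converges geometrically in $\L^p$ as soon as
\[
  \d(A) < \delta(d)^{1 - 2^*/p},
\]
which is exactly the range in Theorem~\ref{thm:main}. The details, including the passage to the semigroup, are in Section~\ref{sec:interpolation}. Part (iii) is proved in Section~\ref{sec:koshelev} by computing the angle between two explicit matrices. Apart from the $\L^2$-theory of forms, we only quote textbook inequalities that do not involve $L$. We do not recover the further results of \cite{BE} on kernels, on domains and on the gradient of the semigroup.

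Several ideas are borrowed. The weighted inequality is a whole-space endpoint form of Koshelev's estimates \cite[Ch.~2]{Koshelev}, and our test function is modeled on the one that he and Giaquinta--Ne\v{c}as \cite{GN} build from spherical harmonics. Perturbation from the Laplacian by a Neumann series is classical \cite{Meyers}, as is the use of the sharp maximal function for potential estimates \cite{Adams}. The idea of interpolating between the $\L^2$-theory and Koshelev's regime is due to \cite{BE}; our $T_k$ are the Taylor coefficients of the solution operator for their family $\1 - zB$. As in \cite{BE,Koshelev}, the singular solution behind (iii) is De Giorgi's \cite{DeGiorgi}. We manufacture coefficients for it from a divergence-free field, in the manner of Sou\v{c}ek \cite{Soucek}.

\textbf{Implicit constants.} Constants hidden in $\les$ may depend on $d$, $N$, $\d(A)$, the Lebesgue exponents at hand and any parameter shown as a subscript, but on nothing else. We omit target spaces from the notation for function spaces and write $q^* \coloneqq dq/(d-q)$ for $1 < q < d$.

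\section{Elliptic systems and standard tools} \label{sec:systems}

The coefficients are a measurable function $A$ on $\R^d$ with values in the linear maps on $(\C^N)^d$ such that, for some $0 < \lambda \leq \Lambda$,
\[
  \re (A(x)\xi \cdot \overline{\xi}) \geq \lambda |\xi|^2 \quad \& \quad |A(x)\xi| \leq \Lambda |\xi|
  \qquad (\xi \in (\C^N)^d, \text{ a.e. } x).
\]
The operator $L$ is the m-sectorial operator in $\L^2$ given by the form $\int A \nabla u \cdot \overline{\nabla v} \, \d x$ on $\W^{1,2}$. Since $\|\1 - tA\|_\infty^2 \leq 1 - 2t\lambda + t^2\Lambda^2$, we have $\d(A) < 1$, and the minimum defining $\d(A)$ is attained at some $t > 0$. Multiplying $A$ by this number only rescales time in the semigroup. In the proof of (i) and (ii) we may therefore assume that
\begin{equation} \label{eq:normal}
  A = \1 - B, \qquad \|B\|_\infty = \d(A) \eqqcolon \kappa < 1,
\end{equation}
and take $\lambda = 1 - \kappa$, $\Lambda = 1 + \kappa$. We abbreviate $\delta \coloneqq \delta(d)$. The semigroup is holomorphic and contractive on a sector determined by $\kappa$, see \cite[Ch.~IX, Thm.~1.24]{Kato}. Together with $\lambda \|\nabla u\|_2^2 \leq \|Lu\|_2 \|u\|_2$ this gives
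\begin{equation} \label{eq:analytic}
  \|L^j \e^{-L} f\|_{\W^{1,2}} \les_j \|f\|_2 \qquad (f \in \L^2, \ j = 0,1,2,\ldots).
\end{equation}

We shall use two classical inequalities. For $I_a g(x) \coloneqq \int g(y) |x-y|^{a-d} \, \d y$ with $0<a<d$, the \textbf{Hardy--Littlewood--Sobolev inequality} \cite[Ch.~V, Thm.~1]{Stein} states that
\begin{equation} \label{eq:HLS}
  \|I_a g\|_r \les \|g\|_q \qquad \big(1 < q < r < \infty, \ \tfrac1r = \tfrac1q - \tfrac ad\big).
\end{equation}
Next, let $u^\sharp(x) \coloneqq \sup_{D \ni x} |D|^{-1} \int_D |u - u_D| \, \d y$, where $D$ runs over balls and $u_D$ is the mean of $u$ on $D$. The \textbf{Fefferman--Stein inequality} \cite[Thm.~5]{FS} states that
\begin{equation} \label{eq:FS}
  \|u\|_r \les \|u^\sharp\|_r \qquad (u \in \L^q, \ 1 < q \leq r < \infty).
\end{equation}

The following consequence of Davies' perturbation method is well known \cite{Davies,Auscher}. We prove it to keep the note self-contained.

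\begin{lemma} \label{lem:offdiag}
Assume \eqref{eq:normal} and let $2 < p < r < \infty$. If $\|\e^{-L} f\|_r \leq M \|f\|_2$ for all $f \in \L^2$, then $\|\e^{-L} f\|_p \les_M \|f\|_p$ for all $f \in \L^2 \cap \L^p$.
\end{lemma}

\begin{proof}
For $j \in \Z^d$ let $Q_j \coloneqq j + [0,1)^d$ and $f_j \coloneqq \1_{Q_j} f$. Fix $i, j$ and put $u(t) \coloneqq \e^{-tL} f_j$. The function $\varphi \coloneqq \min\{\dist(\cdot, Q_j), \dist(Q_i,Q_j)\}$ is bounded and $1$-Lipschitz, so
\begin{align*}
  \frac{\d}{\d t} \|\e^{\varphi} u\|_2^2
  &= -2 \re \int A \nabla u \cdot \overline{\nabla(\e^{2\varphi} u)} \, \d x \\
  &\leq \int \e^{2\varphi} \big( 4\Lambda |\nabla u| |u| - 2\lambda |\nabla u|^2 \big) \, \d x
  \leq \frac{2\Lambda^2}{\lambda} \|\e^{\varphi} u\|_2^2.
\end{align*}
Since $\varphi = 0$ on $Q_j$ and $\varphi \geq |i-j| - \sqrt d$ on $Q_i$, we obtain $\|\e^{-L} f_j\|_{\L^2(Q_i)} \les \e^{-|i-j|} \|f_j\|_2$. By the assumption and H\"older's inequality there is $c = c(p,r) > 0$ with
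\[
  \|\e^{-L} f_j\|_{\L^p(Q_i)} \les_M \e^{-c|i-j|} \|f_j\|_2 \leq \e^{-c|i-j|} \|f_j\|_p.
\]
Now sum over $j$ and apply Young's convolution inequality in $\ell^p(\Z^d)$.
\end{proof}

\section{Koshelev's constant revisited} \label{sec:koshelev}

Let $\Wdot^{1,2}$ be the Hilbert space of all $u \in \L^{2^*}$ with $\nabla u \in \L^2$, normed by $\|\nabla u\|_2$, and let $P$ be the orthogonal projection of $\L^2$ onto $\nabla \Wdot^{1,2}$. Thus, $P = \nabla \Delta^{-1} \Div$ acts on each of the $N$ components as the Fourier multiplier with symbol $\xi \xi^\top / |\xi|^2$. The constant $\delta$ enters the proof of (i) and (ii) only through the next inequality.

\begin{proposition} \label{prop:weighted}
For every $F \in \L^2$ we have, everywhere on $\R^d$,
\[
  I_2(|PF|^2) \leq \delta^{-2} I_2(|F|^2).
\]
\end{proposition}

\begin{proof}
We may take $N=1$ and, by translation, work at the origin. With $w(x) \coloneqq |x|^{2-d}$ the claim becomes
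\[
  \int |PF|^2 w \, \d x \leq \delta^{-2} \int |F|^2 w \, \d x.
\]
By density in $\L^2((1+w) \, \d x)$ and Fatou's lemma, it is enough to treat $F \in \Cc$. Then $PF = \nabla u$, where $u$ is smooth, $\Delta u = \Div F$, and $u = O(|x|^{1-d})$, $\nabla u = O(|x|^{-d})$ at infinity.

Write $x = r\omega$ with $\omega$ in the unit sphere $\Sph$. Let $m(r)$ be the mean of $u(r\,\cdot)$ on $\Sph$ and put $g(x) \coloneqq u(x) - m(r)$. Our test function is
\[
  v(x) \coloneqq w(x) g(x) - \int_r^\infty \rho^{2-d} m'(\rho) \, \d\rho.
\]
The two terms containing $m'$ cancel upon differentiation, so that
\begin{equation} \label{eq:gradv}
  \nabla v = w \nabla u + g \nabla w \qquad (x \neq 0).
\end{equation}
Since $g = O(r)$ near the origin, $v$ and $\nabla v$ are $O(r^{2-d})$ there. At infinity, $v$ is bounded and $\nabla v = O(r^{2-2d})$. Hence all integrals below converge. Moreover, if we integrate $\Div(\nabla u - F) = 0$ against $\overline v$ on $\{\varepsilon < r < R\}$, then the boundary terms are $O(\varepsilon)$ and $O(R^{-1})$. In the limit we get
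\begin{equation} \label{eq:tested}
  \int \nabla u \cdot \overline{\nabla v} \, \d x = \int F \cdot \overline{\nabla v} \, \d x.
\end{equation}

We have $\nabla w = (2-d) r^{1-d} \omega$ and $\partial_r u = \partial_r g + m'$. As $g$ has mean zero on each sphere and vanishes at $r = 0$ and $r = \infty$,
\begin{equation} \label{eq:orth}
  \re \int \nabla u \cdot \overline{g \nabla w} \, \d x
  = \frac{2-d}{2} \int_0^\infty \frac{\d}{\d r} \int_{\Sph} |g(r\omega)|^2 \, \d\omega \, \d r = 0.
\end{equation}
The first non-zero eigenvalue of the Laplacian on $\Sph$ is $d-1$. Therefore $\int_\Sph |g(r\omega)|^2 \, \d\omega \leq \frac{r^2}{d-1} \int_\Sph |\nabla u(r\omega)|^2 \, \d\omega$, and consequently
\begin{equation} \label{eq:poincare}
  \int \frac{|g \nabla w|^2}{w} \, \d x = (d-2)^2 \int \frac{|g|^2}{r^2} \, w \, \d x
  \leq \frac{(d-2)^2}{d-1} \int |\nabla u|^2 w \, \d x.
\end{equation}
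Put $E \coloneqq \int |\nabla u|^2 w \, \d x$. From \eqref{eq:gradv}, \eqref{eq:orth} and \eqref{eq:poincare} we read off
\[
  \re \int \nabla u \cdot \overline{\nabla v} \, \d x = E
  \quad \& \quad
  \int \frac{|\nabla v|^2}{w} \, \d x \leq \Big( 1 + \frac{(d-2)^2}{d-1} \Big) E = \delta^{-2} E.
\]
Now \eqref{eq:tested} and the Cauchy--Schwarz inequality give $E \leq \delta^{-1} E^{1/2} (\int |F|^2 w \, \d x)^{1/2}$.
\end{proof}

The same constant appears in the following example, which proves Theorem~\ref{thm:main}~(iii).

\begin{proposition} \label{prop:example}
Let $N = d$ and $1 < b < d/2$. There is a uniformly strongly elliptic $A$ with $p_+(L) \leq d/(b-1)$ and $\d(A) \leq \kappa_b$, where $\kappa_b \to \delta$ as $b \searrow 1$.
\end{proposition}

\begin{proof}
Let $u(x) \coloneqq x/|x|^b$, which belongs to $\W^{1,2}_{\mathrm{loc}}$, and write $\omega \coloneqq x/|x|$. The field $G_i^\alpha \coloneqq \delta_{i\alpha} \Div u - \partial_\alpha u^i$, with $\delta_{i\alpha}$ the Kronecker symbol, satisfies $\sum_i \partial_i G_i^\alpha = 0$ in the sense of distributions. We have $\nabla u = |x|^{-b} X$ and $G = |x|^{-b} Y$ with the $d \times d$ matrices
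\[
  X \coloneqq \mathrm{Id} - b \, \omega \omega^\top \quad \& \quad Y \coloneqq (d-1-b) \, \mathrm{Id} + b \, \omega \omega^\top.
\]
Viewed as vectors in $(\C^d)^d$, they have lengths and inner product independent of $x$:
\begin{gather*}
  |X|^2 = d - 1 + (b-1)^2, \qquad |Y|^2 = (d-1)\big( d-1 + (d-1-b)^2 \big), \\
  X \cdot Y = (d-1)(d-2b) > 0.
\end{gather*}
Let $cY$ be the orthogonal projection of $X$ onto the line through $Y$, so that $c$ is constant, and define
\[
  A \xi \coloneqq \xi - \frac{\xi \cdot X}{|X|^2} \, (X - cY).
\]
Then $A \nabla u = cG$ is divergence-free, and $\kappa_b \coloneqq \|\1 - A\|_\infty = |X - cY|/|X|$ satisfies
\[
  \kappa_b^2 = 1 - \frac{(X \cdot Y)^2}{|X|^2 |Y|^2}
  \longrightarrow 1 - \frac{(d-2)^2}{d-1+(d-2)^2} = \delta^2 \qquad (b \searrow 1).
\]
Since $\kappa_b < 1$, the coefficients are uniformly strongly elliptic, and $\d(A) \leq \kappa_b$.

Take $\phi \in \Cc$ with $\phi = 1$ near the origin and put $v \coloneqq \phi u$. As $A$ and $u$ are smooth away from the origin, $v \in \D(L)$ and $Lv \in \Cc$. Let $p \coloneqq d/(b-1) > 2^*$. Then $v \notin \L^p$, whereas $v + Lv \in \L^q$ for all $q \in [2,p)$. Suppose that $\cJ(L)$ contains some $s > p$. Then $(1+L)^{-1} = \int_0^\infty \e^{-t} \e^{-tL} \, \d t$ is bounded in $\L^s$. It also maps $\L^2$ boundedly into $\W^{1,2} \subseteq \L^{2^*}$. By the Riesz--Thorin theorem it maps $\L^2 \cap \L^q$ into $\L^p$ for some $q \in (2,p)$. This leads to the contradiction $v = (1+L)^{-1}(v + Lv) \in \L^p$.
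\end{proof}

\section{Interpolation along the Neumann series} \label{sec:interpolation}

Throughout this section we assume \eqref{eq:normal}. For $k \geq 0$ we define linear operators $T_k \colon \L^2 \to \Wdot^{1,2}$ by
\[
  \nabla T_k F = (PB)^k P F.
\]

\begin{proposition} \label{prop:elliptic}
Let $2 < q < d$ and suppose that $\kappa < \delta^{1 - 2^*/q^*}$. Then every $u \in \D(L)$ with $Lu \in \L^q$ satisfies
\[
  \|u\|_{q^*} \les \|\nabla u\|_2 + \|Lu\|_q.
\]
\end{proposition}

\begin{proof}
We first bound $T_k$, with implicit constants that do not depend on $k$.

\textbf{(A) The bound at $2$.} Since $P$ is a contraction in $\L^2$, the Sobolev inequality gives
\[
  \|T_k F\|_{2^*} \les \kappa^k \|F\|_2 \qquad (F \in \L^2).
\]

\textbf{(B) The bound near $d$.} Let $q < s < d$, $F \in \L^2 \cap \L^s$ and $h \coloneqq T_k F$. If $D$ is a ball of radius $\rho$ containing $x$, then Poincar\'e's inequality yields
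\[
  \frac{1}{|D|} \int_D |h - h_D| \, \d y
  \les \Big( \rho^{2-d} \int_D |\nabla h|^2 \, \d y \Big)^{\frac12}
  \les \big( I_2(|\nabla h|^2)(x) \big)^{\frac12}.
\]
Applying Proposition~\ref{prop:weighted} to each of the $k+1$ factors $P$ in $\nabla h$, and $|B| \leq \kappa$ to the others, we find $h^\sharp \les (\kappa/\delta)^k I_2(|F|^2)^{1/2}$. As $h \in \L^{2^*}$, we can use \eqref{eq:FS} and then \eqref{eq:HLS} to get
\[
  \|T_k F\|_{s^*} \les (\kappa/\delta)^k \, \| I_2(|F|^2) \|_{s^*/2}^{1/2} \les (\kappa/\delta)^k \|F\|_s.
\]

\textbf{(C) Interpolation.} Define $\theta \in (0,1)$ by $\frac1q = \frac{1-\theta}{2} + \frac\theta s$, so that also $\frac{1}{q^*} = \frac{1-\theta}{2^*} + \frac{\theta}{s^*}$. By (A), (B) and the Riesz--Thorin theorem,
\begin{equation} \label{eq:Tk}
  \|T_k F\|_{q^*} \les (\kappa \delta^{-\theta})^k \|F\|_q \qquad (F \in \L^2 \cap \L^q).
\end{equation}
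As $s \nearrow d$, we have $s^* \to \infty$ and hence $\theta \to 1 - 2^*/q^*$. We fix $s$ so close to $d$ that $\kappa \delta^{-\theta} < 1$.

\textbf{(D) Summation.} Given $u$ as in the statement, put $F \coloneqq P A \nabla u$. Then
\[
  PF = F = \nabla u - PB \nabla u.
\]
Since $PB$ has norm at most $\kappa < 1$ in $\L^2$, it follows that $u = \sum_k T_k F$ in $\Wdot^{1,2}$. Clearly $\|F\|_2 \leq 2\|\nabla u\|_2$. Moreover, $F = \nabla (-\Delta)^{-1} Lu$ is the convolution of $Lu$ with the gradient of the Newtonian kernel. Thus $|F| \les I_1(|Lu|)$, and \eqref{eq:HLS} gives $\|F\|_{q^*} \les \|Lu\|_q$. Summing \eqref{eq:Tk} over $k$ and using $2 < q < q^*$, we conclude that
\[
  \|u\|_{q^*} \les \|F\|_q \leq \|F\|_2 + \|F\|_{q^*} \les \|\nabla u\|_2 + \|Lu\|_q. \qedhere
\]
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:main} (i) and (ii)}}]
Let $p_0 \coloneqq \infty$ if $\kappa \leq \delta$ and $p_0 \coloneqq 2^*/(1 - \frac{\ln \kappa}{\ln \delta})$ otherwise. We have to show that $p_+(L) \geq p_0$. In both cases
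\[
  \kappa < \delta^{1 - 2^*/r} \qquad (2 < r < p_0).
\]
We claim that for all such $r$,
\begin{equation} \label{eq:claim}
  \|L^j \e^{-L} f\|_r \les_j \|f\|_2 \qquad (f \in \L^2, \ j = 0,1,2,\ldots).
\end{equation}
For $r \leq 2^*$ this follows from \eqref{eq:analytic} and the Sobolev embedding. If $r > 2^*$, then $r = q^*$ with $2 < q < d$. Proposition~\ref{prop:elliptic} for $u = L^j \e^{-L} f$, together with \eqref{eq:analytic}, shows that \eqref{eq:claim} for $q$ implies \eqref{eq:claim} for $r$. Since $\frac1q = \frac1r + \frac1d$, finitely many such reductions lead to an exponent in $(2,2^*]$. This proves the claim.

Now let $2 < p < p_0$ and choose $r \in (p,p_0)$. By \eqref{eq:claim} with $j=0$ and Lemma~\ref{lem:offdiag},
\[
  \|\e^{-L} f\|_p \les \|f\|_p \qquad (f \in \L^2 \cap \L^p),
\]
with a constant that depends on $A$ only through $\kappa$. The dilation $f \mapsto f(\sqrt t \, \cdot)$ conjugates $tL$ to the operator with coefficients $A(\sqrt t \, \cdot)$, and these satisfy \eqref{eq:normal} with the same $\kappa$. Hence $\e^{-tL}$ obeys the same bound for every $t > 0$, that is, $p \in \cJ(L)$.
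\end{proof}

\end{document}
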